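\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\def\Z{\mathbb Z}\def\N{\mathbb N}\def\R{\mathbb R}\def\C{\mathbb C}\def\T{\mathbb T}
\def\cP{\mathcal P}\def\cF{\mathcal F}\def\cM{\mathcal M}\def\cR{\mathcal R}\def\cJ{\mathcal J}
\def\1{{\bf 1}}\def\eps{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Goldbach problems for almost all exponents]{Vinogradov's theorem and a binary Goldbach problem for almost all Piatetski-Shapiro exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Piatetski-Shapiro prime, Goldbach problem, transference, decoupling}
\subjclass[2020]{Primary 11P32; Secondary 11K60, 42B25}

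\begin{abstract}
We show that, for almost all $(c_1,c_2,c_3)\in(1,2)^3$, each large odd integer is a sum of three primes $p_i=\fl{n_i^{c_i}}$, in asymptotically at least the conjectured number of ways. We also show that, for almost all $c\in(0,41/40)$, each large integer equals $p+\fl{q^c}$ with $p$ and $q$ prime, and that the expected asymptotic formula holds. In both results the excluded null set does not depend on the integer represented. The main tool is the decoupling theorem of Bourgain and Demeter for the cone.
\end{abstract}
\maketitle

\section{Introduction}

Vinogradov proved in 1937 that all large odd integers are sums of three primes. Very few primes are needed for this: Wirsing \cite{Wi} showed by a random construction that a set with $O((x\log x)^{1/3})$ elements up to $x$ suffices. It is much harder to find thin sets of a familiar shape with the same property, and the standard test case is the set of Piatetski-Shapiro primes.

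Write $\cP$ for the set of primes and $\N^c=\{\fl{n^c}:n\in\N\}$. The set $\cP\cap\N^c$ is expected to have $(1+o(1))x^{1/c}/\log x$ elements up to $x$ for each $c\in(1,2)$, while at $c=2$ it is empty. Piatetski-Shapiro \cite{PS} proved this formula for $c<12/11$, and Rivat and Wu \cite{RW} obtained a lower bound of the right order for $c<243/205\approx1.185$. We know of no result covering an interval of exponents beyond $6/5$ (see \cite{GGL1}). The whole interval $(1,2)$ has been reached only in the metric sense: Leitmann and Wolke \cite{LW} proved the formula for almost all $c\in(1,2)$.

Balog and Friedlander \cite{BF} were the first to solve
\begin{equation}\label{ternary}
N=p_1+p_2+p_3,\qquad p_i\in\cP\cap\N^{c_i},
\end{equation}
for all large odd $N$, under the assumption $c_i<21/20$. After work of Rivat, Jia and Kumchev, the range was enlarged to $c_i<41/35\approx1.171$ by Sun, Du and Pan \cite{SDP}, who combined a transference principle with a restriction estimate and Harman's sieve. They also gave an asymptotic formula for $c_i<73/64$, which Lu, Guo and Guo \cite{LGG} extended to $569/498\approx1.143$. Our first result solves \eqref{ternary} in the whole range of Leitmann and Wolke. Throughout, $\gamma=1/c$, $\gamma_i=1/c_i$, and ``almost all'' refers to Lebesgue measure.

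\begin{theorem}\label{main}
For almost all $(c_1,c_2,c_3)\in(1,2)^3$, the equation \eqref{ternary} is solvable for every sufficiently large odd $N$. More precisely, the number of solutions is at least
$$
(1+o(1))\frac{\gamma_1\gamma_2\gamma_3\Gamma(\gamma_1)\Gamma(\gamma_2)\Gamma(\gamma_3)}{\Gamma(\gamma_1+\gamma_2+\gamma_3)}\cdot\frac{\mathfrak S(N)N^{\gamma_1+\gamma_2+\gamma_3-1}}{\log^3N},
$$
where $\mathfrak S(N)=\prod_{p\mid N}(1-(p-1)^{-2})\prod_{p\nmid N}(1+(p-1)^{-3})$.
\end{theorem}

The primes used here can be as sparse as $x^{1/2+\eps}$, against about $x^{0.854}$ in \cite{SDP}. This lies beyond the square-root barrier of the circle method. Even square-root cancellation in all three exponential sums would bound the minor arcs only by $N^{(\gamma_1+\gamma_2+\gamma_3)/2}$, which exceeds the main term once all $c_i>3/2$.

Since our method passes this barrier, it also applies to a problem with two primes. The equation
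\begin{equation}\label{binary}
N=p+\fl{q^c},\qquad p,q\in\cP,
\end{equation}
is Goldbach's when $c=1$, and should have fewer solutions when $c>1$. Following Balog's work \cite{Ba} on prime values of $\fl{q^c}$, Guo, Guo and Lu \cite{GGL2} solved \eqref{binary} for all large $N$ when $c<13/15$. For almost all larger $c$ they obtained a lower bound for the number of solutions along an infinite sequence of $N$. For the related equation $N=\fl{p^c}+\fl{m^c}$ with $c>1$, all large $N$ have been treated when $m$ is an arbitrary integer \cite{Ku} or an almost prime \cite{PT}. We can take both variables prime and represent every large $N$, with exponents on both sides of $1$.

\begin{theorem}\label{binthm}
For almost all $c\in(0,41/40)$, the equation \eqref{binary} is solvable for every sufficiently large integer $N$, and
$$
\sum_{p+\fl{q^c}=N}\log p\log q=(1+o(1))N^{1/c}.
$$
\end{theorem}

A variance estimate in the exponent is too weak to give these theorems. At best it bounds the measure of the exponents that fail for a given $N$ by the reciprocal of the expected number of solutions. This is not summable over $N$ when $c>1$ in \eqref{binary}, or when all $c_i>3/2$ in \eqref{ternary}. We therefore estimate the maximum over $N$ directly.

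To do so, we view the counting function as an average over a plane curve depending on the two parameters $N$ and $c$. Maximal estimates of the required kind are available for suitably curved families with three parameters, as in Bourgain's circular maximal theorem \cite{Bo} and Wolff's work on local smoothing \cite{Wo}. For Theorem \ref{main} we create a third parameter by shifting the variable $n$ in $n^c$. The sum is periodic in this shift, and for that reason the cost of removing it is acceptable exactly when $c<2$. For Theorem \ref{binthm} we compose the curves belonging to two different exponents, in the spirit of Elekes and R\'onyai \cite{ER}. The compositions form a family with exactly three parameters.

Theorem \ref{main} is a case of a general transference theorem, which needs neither a pseudorandom majorant nor a density condition.

\begin{theorem}\label{transfer}
Let $a_1,a_2,a_3:\N\to[0,1]$, and put $\rho_c(x)=(x+1)^\gamma-x^\gamma$. For almost all $(c_1,c_2,c_3)\in(1,2)^3$ there is $\eta>0$ such that, for all $N$,
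$$
\sum_{\substack{x_1+x_2+x_3=N\\ x_i\in\N^{c_i}}}\prod_{i=1}^3a_i(x_i)\ \geq\sum_{x_1+x_2+x_3=N}\prod_{i=1}^3a_i(x_i)\rho_{c_i}(x_i)-O(N^{\gamma_1+\gamma_2+\gamma_3-1-\eta}).
$$
The implied constant may depend on the $a_i$ and the $c_i$.
\end{theorem}

In particular, any ternary theorem giving $N^{2-o(1)}$ representations remains true inside $\N^{c_1}\times\N^{c_2}\times\N^{c_3}$ for almost all exponents below $2$.

\begin{Rem}
These are metric results, and they name no admissible exponent. Theorem \ref{main} says nothing about the diagonal $c_1=c_2=c_3$, and we do not prove the matching upper bound. We have not tried to optimize the constant $41/40$.
\end{Rem}

\section{Notation}

We use the following conventions.
\begin{itemize}
\item $e(x)=e^{2\pi ix}$, $\T=\R/\Z$, $[X]=\Z\cap[1,X]$, and $\|x\|$ is the distance from $x$ to $\Z$;
\item $\Lambda$ is the von Mangoldt function, extended by zero to $\Z$;
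\item $V:\R\to[0,1]$ is a fixed smooth non-increasing function, equal to $1$ on $(-\infty,2]$ and to $0$ on $[4,\infty)$;
\item $W(u)=V(u)-V(2u)$, so that $W$ is supported in $[1,4]$;
\item $I$ is a fixed compact interval of exponents;
\item $\eps>0$ is arbitrarily small, while $\eta>0$ depends only on $I$ and may decrease from line to line.
\end{itemize}
Implied constants may depend on $I$ and $\eps$. In statements about almost all exponents they may also depend on the exponents and on the sequences involved.

For finitely supported $f:\Z\to\C$ we put $\widehat f(\theta)=\sum_nf(n)e(n\theta)$. Norms and convolutions on $\Z$ use counting measure. On $\R^d$ we put $\widehat F(\xi)=\int F(x)e(-x\cdot\xi)\,dx$.

Let $\cF(\lambda)$ be the set of smooth $F:\R\to\C$ with $|F|\leq1$ whose distributional Fourier transform is supported in $\lambda/2\leq|\xi|\leq2\lambda$. This class is invariant under translation and conjugation. By Bernstein's inequality, if $F\in\cF(\lambda)$ then $\lambda^{-k}F^{(k)}$ is $O_k(1)$ times a member of $\cF(\lambda)$.

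Fix a Schwartz function $\phi$ with $\widehat\phi=1$ on $[-1,1]$ and $\widehat\phi=0$ outside $[-2,2]$, and let $P_L$ denote convolution with $L\phi(L\,\cdot)$. For bounded $f:\Z\to\C$ and a large parameter $X$, put
$$
f^\flat(u)=f(\lceil u\rceil),\qquad f^\sharp=P_{X^{-4/5}}f^\flat.
$$
Thus $f(N-\fl u)=f^\flat(N-u)$ for $N\in\Z$.

For $c>1$, $Y\geq1$ and any function $\varphi\geq0$ on $\Z$, splitting the sum at $Y$ gives
\begin{equation}\label{split}
\sum_{y\geq0}\rho_c(y)\varphi(y)\ll Y^\gamma\|\varphi\|_\infty+Y^{\gamma-1}\|\varphi\|_1.
\end{equation}
Finally, we use the Borel--Cantelli lemma in the following form. If $Z_X\geq0$ and $\int Z_X\ll X^{-\eta}$ as $X$ runs through the powers of $2$, then $Z_X\ll X^{-\eta/2}$ almost everywhere.

\section{Outline}

In this section we state two maximal estimates and a mean square estimate, and deduce the theorems of the introduction from them. For bounded $f:\Z\to\C$ define
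$$
\cM_cf=\max_{|N|\leq X}\bigg|\sum_{n\geq1}V\Big(\frac{n^c}X\Big)f(N-\fl{n^c})-\int_0^\infty V\Big(\frac{t^c}X\Big)f(N-\fl{t^c})\,dt\bigg|.
$$
Note that $\rho_c(y)$ is the measure of the set of $t>0$ with $\fl{t^c}=y$.

\begin{theorem}\label{maxint}
Let $I\subset(1,2)$. Uniformly for $|f|\leq1$,
$$
\int_IX^{-\gamma}\cM_cf\,dc\ll X^{-\eta}.
$$
\end{theorem}

\begin{theorem}\label{maxprime}
Let $I\subset(0,41/40)$. Uniformly for $|f|\leq1$,
$$
\int_IX^{-\gamma}\max_{|N|\leq X}\bigg|\sum_{n\geq1}\Lambda(n)V\Big(\frac{n^c}X\Big)(f^\flat-f^\sharp)(N-n^c)\bigg|\,dc\ll X^{-\eta}.
$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{binthm}]
Let $X$ be a power of $2$, let $X/2<N\leq X$, and take $f=\Lambda\1_{[2X]}/\log(2X)$. By Theorem \ref{maxprime} and Borel--Cantelli, for almost all $c\in I$ we have, uniformly in $N$,
\begin{equation}\label{smoothed}
\sum_n\Lambda(n)\Lambda(N-\fl{n^c})=\log(2X)\sum_n\Lambda(n)V\Big(\frac{n^c}X\Big)f^\sharp(N-n^c)+o(X^\gamma).
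\end{equation}
Ingham's theorem \cite{In} gives $\sum_{x<m\leq x+h}\Lambda(m)\sim h$ for $x^{2/3}\leq h\leq x$. Apply it on intervals of length $X^{3/4}$, which is short compared with the scale $X^{4/5}$ of the kernel defining $f^\sharp$. We get
$$
\log(2X)f^\sharp(u)=1+o(1)\qquad(X^{9/10}\leq u\leq X).
$$
The left side is $o(1)$ for $u\leq-X^{9/10}$, and only $O(X^{\gamma-1/10})$ integers $n$ satisfy $|N-n^c|\leq X^{9/10}$. By the prime number theorem, \eqref{smoothed} is therefore $(1+o(1))N^\gamma$.

There are $O(X^{\gamma/2}+X^{1/2}(1+X^{\gamma-1}))$ terms in which $n$ or $N-\fl{n^c}$ is a proper prime power, and their contribution is $o(X^\gamma)$. Since $I$ is arbitrary, the theorem follows.
\end{proof}

We turn to the ternary problem. Let $I\subset(1,2)$, let $c_i\in I$, and let $X$ be a power of $2$. With $a_i$ as in Theorem \ref{transfer}, put
$$
f_i=a_i\1_{\N^{c_i}}\1_{[X]},\qquad\nu_i=a_i\rho_{c_i}\1_{[X]},\qquad\Delta_i=f_i-\nu_i.
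$$
Then
\begin{equation}\label{trivial}
\|\nu_i\|_2^2\ll X^{2\gamma_i-1},\qquad\|\widehat\Delta_i\|_\infty\ll X^{\gamma_i}.
\end{equation}
Apply Theorem \ref{maxint} to the function given by $f(-x)=a_i(x)e(x\theta)\1_{[X]}(x)$, and keep only $N=0$. Uniformly in $\theta$, we obtain
\begin{equation}\label{coefficient}
\int_IX^{-\gamma_i}|\widehat\Delta_i(\theta)|\,dc_i\ll X^{-\eta}.
\end{equation}

\begin{proposition}\label{meansquare}
For almost all $(c_1,c_2)\in I^2$,
$$
\|f_1*f_2-\nu_1*\nu_2\|_2^2\ll X^{2\gamma_1+2\gamma_2-1-\eta}.
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{transfer}]
Fix $(c_1,c_2)$ for which Proposition \ref{meansquare} holds, with saving $X^{-3\eta_1}$, say. Let $E$ be the set of integers at which
$$
|f_1*f_2-\nu_1*\nu_2|>X^{\gamma_1+\gamma_2-1-\eta_1}.
$$
Then $|E|\ll X^{1-\eta_1}$. We have $f_1*f_2\geq0$, and $\nu_1*\nu_2\ll X^{\gamma_1+\gamma_2-1}$ by \eqref{trivial}. Hence, pointwise,
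\begin{equation}\label{pointwise}
f_1*f_2\geq\nu_1*\nu_2-O\big(X^{\gamma_1+\gamma_2-1}(X^{-\eta_1}+\1_E)\big).
\end{equation}

The set $E$ does not depend on $c_3$. So Theorem \ref{maxint}, Borel--Cantelli and \eqref{split} with $Y=X^{1-\eta_1}$ show that, for almost all $c_3\in I$ and all $N\in[X]$,
$$
\1_E*f_3(N)\leq\sum_{y\geq0}\rho_{c_3}(y)\1_E(N-y)+\cM_{c_3}\1_E\ll X^{\gamma_3-\eta}.
$$
Convolving \eqref{pointwise} with $f_3\geq0$, we obtain
$$
f_1*f_2*f_3(N)\geq\nu_1*\nu_2*\nu_3(N)-\int_\T|\widehat\nu_1\widehat\nu_2\widehat\Delta_3|\,d\theta-O(X^{\gamma_1+\gamma_2+\gamma_3-1-\eta}).
$$
By \eqref{coefficient}, Cauchy--Schwarz and \eqref{trivial},
$$
\int_IX^{-\gamma_3}\int_\T|\widehat\nu_1\widehat\nu_2\widehat\Delta_3|\,d\theta\,dc_3\ll X^{\gamma_1+\gamma_2-1-\eta}.
$$
For almost all $c_3$, the integral over $\T$ is thus absorbed by the error term. We now choose $X$ with $X/2<N\leq X$, apply Fubini's theorem, and let $I$ exhaust $(1,2)$.
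\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $a_i=\1_\cP$ in Theorem \ref{transfer}. We use Vinogradov's theorem in its standard localized form. If $\cR$ is a fixed closed rectangle in the triangle $t_1,t_2>0$, $t_1+t_2<1$, then $N=p_1+p_2+p_3$ has $(\mathfrak S(N)|\cR|+o(1))N^2/\log^3N$ solutions with $(p_1/N,p_2/N)\in\cR$. Also $\rho_c(x)\sim\gamma x^{\gamma-1}$, and $\mathfrak S(N)\asymp1$ for odd $N$. Taking lower Riemann sums, we see that the main term in Theorem \ref{transfer} is at least
$$
(1+o(1))\frac{\mathfrak S(N)N^{\gamma_1+\gamma_2+\gamma_3-1}}{\log^3N}\iint\prod_{i=1}^3\gamma_it_i^{\gamma_i-1}\,dt_1dt_2,
$$
where $t_3=1-t_1-t_2$ and the integral is over the triangle. Dirichlet's formula for this integral completes the proof.
\end{proof}

It remains to prove the three estimates. Section \ref{dec} derives a sixth moment bound from decoupling. Section \ref{max} uses it to prove Theorems \ref{maxint} and \ref{maxprime}. Section \ref{ms} proves Proposition \ref{meansquare}.

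\section{Decoupling estimates}\label{dec}

We begin with the theorem of Bourgain and Demeter for the cone in $\R^3$.

\begin{lemma}\label{BD}
Let $Q\in\N$ and $h_1,\dots,h_Q\in L^2\cap L^\infty(\R^3)$. Suppose that $\widehat h_j$ is supported where
$$
|\zeta_0|\asymp1,\qquad\frac{\zeta_1}{\zeta_0}=\frac jQ+O(Q^{-1}),\qquad\frac{\zeta_2}{\zeta_0}=\Big(\frac{\zeta_1}{\zeta_0}\Big)^2+O(Q^{-2}).
$$
Then $\|\sum_jh_j\|_6^6\ll Q^{2+\eps}\sum_j\|h_j\|_6^6$.
\end{lemma}

\begin{proof}
The cone $\zeta_0\zeta_2=\zeta_1^2$ is linearly equivalent to the circular cone. Hence \cite[Theorem 1.2]{BD} gives $\|\sum h_j\|_6\ll Q^\eps(\sum\|h_j\|_6^2)^{1/2}$. Now apply H\"older's inequality.
\end{proof}

The next lemma converts mean values into suprema.

\begin{lemma}\label{Sob}
Let $\cR\subset\R^k$ be a box with sides at most $1/\lambda$, where $k\leq3$. For smooth $T$ and $p\in\{2,6\}$,
$$
\sup_\cR|T|^p\ll\frac1{|\cR|}\sum_{\alpha\in\{0,1\}^k}\int_\cR|\lambda^{-|\alpha|}\partial^\alpha T|^p.
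$$
\end{lemma}

\begin{proof}
Use $\sup_J|T|\leq|J|^{-1}\int_J|T|+\int_J|T'|$ in each variable, and then H\"older's inequality.
\end{proof}

The following proposition is the analytic input for both main theorems. When $\mu$ is Lebesgue measure it is a form of the $L^6$ local smoothing estimate of Beltran, Hickman and Sogge \cite{BHS}. We need discrete measures and uniformity in the phase, so we give a proof. The iteration follows an idea of Pramanik and Seeger \cite{PrS}.

\begin{proposition}\label{L6}
Let $\lambda$ be large and $\lambda^{-1}\leq m\leq\lambda^{-1/2}$. Assume the following.
\begin{enumerate}[(i)]
\item $A(x,z)$ is smooth on $\R\times\R^3$ and supported in a ball of radius $O(1)$. The function $g(x,z)$ is real and smooth on a neighbourhood of radius $\gg1$ of this support. Both functions, and their derivatives of each fixed order, are $O(1)$.
\item On the support of $A$ we have $|\det\partial_z(g,g_x,g_{xx})|\gg1/\log\lambda$.
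\item $F(x,y)$ is continuous, and $F(x,\cdot)\in\cF(\lambda)$ for each $x$.
\item $\mu$ is a locally finite complex measure on $\R$, with $|\mu|(J)\ll|J|+m$ for every interval $J$.
\end{enumerate}
Then $T(z)=\int A(x,z)F(x,g(x,z))\,d\mu(x)$ satisfies
$$
\|T\|_6^6\ll\lambda^{-1+\eps}m.
$$
\end{proposition}

\begin{proof}
Let $Q=\lceil\lambda^\eps\rceil$ with $\eps$ small. Write $T_J$ for the part of $T$ with $x\in J$.

\emph{Reductions.} Choose a Schwartz function $k$ whose transform equals $1$ on $1/2\leq|\xi|\leq2$ and is supported in $1/4\leq|\xi|\leq4$. Truncate $F(x,\cdot)$ to $|y|\leq\sup|g|+1$, and then convolve with $\lambda k(\lambda\,\cdot)$. This changes $T$ by $O(\lambda^{-100})$. So we may assume that $F\ll1$ and
\begin{equation}\label{Frep}
F(x,y)=\int_{\lambda/4\leq|\xi|\leq4\lambda}\widehat F(x,\xi)e(\xi y)\,d\xi,\qquad\widehat F\ll1.
\end{equation}

By a partition of unity with $(\log\lambda)^{O(1)}$ terms, we may also assume that $A$ is supported in a cube $J_0\times Z$ of side $(\log\lambda)^{-2}$. Each derivative of $A$ is now bounded by a power of $\log\lambda$. For $x_0\in J_0$, consider the map
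$$
z\longmapsto w=(g,g_x,\tfrac12g_{xx})(x_0,z).
$$
On the double of $Z$, its Jacobian matrix varies by $O((\log\lambda)^{-2})$ and has inverse of norm $O(\log\lambda)$. The map is therefore a diffeomorphism there, and its Jacobian determinant is constant up to a factor $2$. Each derivative of the inverse map is bounded by a power of $\log\lambda$. In particular, we may compare the norms of different $T_J$ in the coordinates $w$, losing only a constant factor.

\emph{Fourier supports.} Let $J$ be an interval of length $\delta$ containing $x_0$. For $x\in J$, Taylor's formula gives
$$
g(x,z)=w\cdot(1,x-x_0,(x-x_0)^2)+R(x,w),\qquad\partial_w^\alpha R\ll\delta^3(\log\lambda)^{O_\alpha(1)}.
$$
For $|\xi|\leq4\lambda$ it follows that
$$
\partial_w^\alpha\big(Ae(\xi R)\big)\ll(1+\lambda\delta^3)^{|\alpha|}(\log\lambda)^{O_\alpha(1)}.
$$
So the Fourier transform of $Ae(\xi R)$ in $w$ is negligible outside the ball of radius $Q(1+\lambda\delta^3)$. Let $J'\subset J$. By \eqref{Frep}, up to an error $O(\lambda^{-99})$ in $L^2\cap L^\infty$, the function $T_{J'}$ of $w$ has Fourier support within distance $Q(1+\lambda\delta^3)$ of
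\begin{equation}\label{sector}
\{\xi(1,x-x_0,(x-x_0)^2):x\in J',\ \lambda/4\leq|\xi|\leq4\lambda\}.
\end{equation}

\emph{Iteration.} Suppose that $Q^2\lambda^{-1/2}\leq\delta\leq Q^{-3}$. Then $Q(1+\lambda\delta^3)\leq2\lambda\delta^2Q^{-2}$. Cut $J$ into $Q$ equal intervals $J'$. After dividing the three frequency coordinates by $\lambda$, $\lambda\delta$ and $\lambda\delta^2$, and applying a bounded shear that preserves the cone, we are in the situation of Lemma \ref{BD}. Hence
$$
\|T_J\|_6^6\ll Q^{2+\eps}\sum_{J'}\|T_{J'}\|_6^6+\lambda^{-90}.
$$
Cover $J_0$ by at most $Q^3$ disjoint intervals of length $Q^{-3}$, and apply this inequality repeatedly until the length $\delta$ lies in $[Q\lambda^{-1/2},Q^2\lambda^{-1/2})$. The number $r$ of steps satisfies $Q^r\leq\lambda^{1/2}$, so $r\leq1/\eps$. We obtain
\begin{equation}\label{iterated}
\|T\|_6^6\ll Q^{O(1)}\lambda\sum_{|J|=\delta}\|T_J\|_6^6+\lambda^{-80},
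\end{equation}
where the exponent $O(1)$ is absolute.

\emph{The last scale.} Now $\lambda\delta^3\leq1$. Cut $J$ into intervals $J'$ of length $\asymp1/\lambda$. On the Fourier support attached to $J'$ in \eqref{sector}, the ratio $\zeta_1/\zeta_0$ lies within $O(Q/\lambda)$ of $J'-x_0$. These supports therefore overlap $O(Q)$ times. By Plancherel and (iv),
$$
\|T_J\|_2^2\ll Q\sum_{J'}|\mu|(J')^2+\lambda^{-90}\ll Qm\delta.
$$
Also $\|T_J\|_\infty\ll|\mu|(J)\ll\delta$. The sum in \eqref{iterated} has $O(1/\delta)$ terms, so it is $O(Qm\delta^4)=O(Q^9m\lambda^{-2})$. The proposition follows on renaming $\eps$.
\end{proof}

\section{Maximal estimates}\label{max}

In this section we prove Theorems \ref{maxint} and \ref{maxprime}. We first treat one range of frequencies and one short interval of exponents.

Let $X$ be large, $\ell=\log X$, $c_0\in I$ and $K=X^{1/c_0}$. We parametrize the exponent by $c=c_0e^{s/\ell}$ with $0\leq s\leq1$, so that $X^\gamma\asymp K$. Put
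$$
U(\omega)=\exp\big(\ell(e^{\omega/\ell}-1)\big),\qquad\psi(n)=\ell\log\frac{\log n}{\log K}.
$$
On bounded sets, $U(\omega)-e^\omega$ and each of its derivatives are $O(1/\ell)$. We have the identities
\begin{equation}\label{coords}
n^c/X=U(s)(n/K)^c=U(s+\psi(n)).
\end{equation}
For $F\in\cF(\lambda)$, and for the weight $b=1$ or $b=\Lambda$, define
$$
T_b(v,s)=\frac1K\sum_{n\geq1}b(n)W\Big(\frac{n^c}X\Big)F\Big(v-\frac{n^c}X\Big).
$$
Only $n\asymp K$ contribute, and so $T_b\ll1$.

\subsection{Integer case}
The threshold $c=2$ comes from the term $\lambda/K^2$ in the next lemma.

\begin{lemma}\label{intcase}
Let $I\subset(1,2)$ and $X^{1/10}\leq\lambda\leq K^2$. Then
$$
\int_0^1\sup_{0\leq v\leq1}|T_1(v,s)|^6\,ds\ll X^\eps\Big(\frac1\lambda+\frac\lambda{K^2}\Big).
$$
\end{lemma}

\begin{proof}
Let $\Psi(x,s)=U(s)x^c$ for $x>0$, and introduce a shift $y$:
$$
T(v,y,s)=\frac1K\sum_{\substack{n\in\Z\\ n/K+y>0}}W\big(\Psi(n/K+y,s)\big)F\big(v-\Psi(n/K+y,s)\big).
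$$
By \eqref{coords}, $T(v,j/K,s)=T_1(v,s)$ for every $j\in\Z$.

We apply Proposition \ref{L6} with $z=(v,y,s)$ and
$$
g=v-\Psi(x+y,s),\qquad\mu=\frac1K\sum_n\delta_{n/K},\qquad m=\max(K^{-1},\lambda^{-1}).
$$
The amplitude is $W(\Psi(x+y,s))$ times a smooth cutoff in $z$. On its support $x+y\asymp1$, and the determinant is
$$
\Psi_{xx}\Psi_{xxs}-\Psi_{xs}\Psi_{xxx}=c_0^2(c_0-1)e^{2s}(x+y)^{2c_0-4}+O(1/\ell)\gg1.
$$
The functions $\lambda^{-|\alpha|}\partial_{v,y}^\alpha T$ are bounded linear combinations of sums of the same form, with other admissible $A$ and $F$. Hence
$$
\int_{[0,2]^3}|\lambda^{-|\alpha|}\partial_{v,y}^\alpha T|^6\ll\lambda^{-1+\eps}m\qquad(\alpha\in\{0,1\}^2).
$$

Let $\lambda'=\max(\lambda,K)$. For fixed $s$, apply Lemma \ref{Sob} to the rectangles
$$
\Big[\frac i\lambda,\frac{i+1}\lambda\Big]\times\Big[\frac jK,\frac jK+\frac1{\lambda'}\Big]\qquad(0\leq i\leq\lambda,\ 0\leq j\leq K),
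$$
whose interiors are disjoint. For each $j$, the value $\sup_{0\leq v\leq1}|T_1(v,s)|$ is taken by $|T|$ on one of them. Summing over $j$ and integrating in $s$, we get
$$
K\int_0^1\sup_{0\leq v\leq1}|T_1(v,s)|^6\,ds\ll\lambda\lambda'\cdot\lambda^{-1+\eps}m.
$$
Since $\lambda'm=\max(K/\lambda,\lambda/K)$, this proves the lemma.
\end{proof}

\subsection{Prime case}
The weight $\Lambda$ destroys the periodicity used above. We replace it by the convolution structure in \eqref{coords}, together with the following exponential sum estimate.

\begin{lemma}\label{expsum}
Let $\cJ$ be an interval of numbers $\asymp K$, and let $1\leq|t|\leq K^{21/20}$. Then
$$
\sum_{n\in\cJ}\Lambda(n)e(t\log\log n)\ll K^{1+\eps}\big(K^{-3/40}+|t|^{-1/4}\big).
$$
\end{lemma}

\begin{proof}
We may take $t>0$. Vaughan's identity \cite[Chapter 13]{IK}, with both parameters equal to $K^{3/20}$, reduces the problem to $O(\log^2K)$ sums
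$$
\Sigma=\sum_{\substack{l\asymp L,\ m\asymp M\\ lm\in\cJ}}\alpha_l\beta_m\,e(t\log\log lm),\qquad LM\asymp K,\quad\alpha_l,\beta_m\ll K^\eps.
$$
Either $L\ll K^{3/20}$ and $\beta_m$ is $1$ or $\log m$ (type I), or $K^{3/20}\ll L\leq M$ (type II).

We use van der Corput's estimate \cite[Theorem 2.2]{GK}: a sum of length $O(M)$ whose phase has second derivative of size $D$ is $O(MD^{1/2}+D^{-1/2})$. Here
$$
\frac{\partial^2}{\partial m^2}\log\log lm=-\frac1{m^2}\Big(\frac1{\log lm}+\frac1{\log^2lm}\Big).
$$
A type I sum is therefore $O(K^\eps(Lt^{1/2}+Kt^{-1/2}))$, which is acceptable.

For a type II sum, cut the range of $l$ into $Z=\lceil tK^{3/10}M^{-2}\rceil$ equal intervals. By Cauchy--Schwarz,
$$
|\Sigma|^2\ll K^\eps MZ\sum_{|l-l'|\ll L/Z}\Big|\sum_me(t\log\log lm-t\log\log l'm)\Big|,
$$
where $m$ runs over an interval depending on $l$ and $l'$. For $l\neq l'$, the second derivative of the phase has size $t|l-l'|/(LM^2\log^2K)$. Thus
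$$
|\Sigma|^2\ll K^{2+\eps}\Big(\frac ZL+\frac{(t/Z)^{1/2}}M+\Big(\frac Zt\Big)^{1/2}\Big).
$$
Since $M\gg K^{1/2}$, the first term in the bracket is $O(L^{-1}+tK^{-6/5})=O(K^{-3/20})$. The second is at most $K^{-3/20}$, and the third is $O(t^{-1/2}+K^{-7/20})$.
\end{proof}

Put $G_v(\omega)=W(U(\omega))F(v-U(\omega))$, and define the correlation
$$
C(v,v',\tau)=\int_\R G_v(\omega)\overline{G_{v'}(\omega+\tau)}\,d\omega\ll1.
$$
The next lemma shows that $C$ is seldom large.

\begin{lemma}\label{corr}
Let $X^{1/10}\leq\lambda\leq X^2$ and $\lambda^{-1/2}\leq\delta\leq1$. Let $\cR$ run over those cubes of a grid of side $1/\lambda$ that meet $[0,1]^2\times\{\delta/2\leq|\tau|\leq\delta\}$. Then
$$
\sum_\cR\sup_\cR|C|^6\ll X^\eps\lambda/\delta.
$$
\end{lemma}

\begin{proof}
Substitute $u=U(\omega)$. Then $U(\omega+\tau)=h(u,\tau)$, where $h(u,\tau)=U(\tau)u^a$ and $a=e^{\tau/\ell}$. So $C$ and its normalized derivatives $\lambda^{-|\alpha|}\partial^\alpha C$ are bounded linear combinations of integrals
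$$
C'(v,v',\tau)=\int A_0(u,\tau)F_1(v-u)F_2(v'-h(u,\tau))\,du.
$$
Here $F_1,F_2\in\cF(\lambda)$, and $A_0$ has bounded derivatives and vanishes unless $1\leq u\leq4$. By Lemma \ref{Sob}, it suffices to prove that
\begin{equation}\label{corrint}
\int_{\delta/4\leq|\tau|\leq2\delta}\iint_{[-1,2]^2}|C'|^6\,dv\,dv'\,d\tau\ll X^\eps\lambda^{-2}\delta^{-1}.
\end{equation}

Write $\tau=\delta\sigma$ and $v'=v+j\delta+\delta y$, where $0\leq y\leq1$ and the integer $j$ takes $O(1/\delta)$ values. With $x=v-u$ and $z=(y,v,\sigma)$, we have
$$
v'-h(u,\tau)=x+j\delta+\delta g(x,z),\qquad g(x,z)=y+\frac{u-h(u,\delta\sigma)}\delta.
$$
Since $h(u,0)=u$, the function $g$ and its derivatives are bounded uniformly in $\delta$. Direct differentiation gives
$$
\frac{\partial(h_u,h_{uu})}{\partial(u,\tau)}=\frac{h_uh_{uu}}u\Big(a+\frac{1+a+a\log u}\ell\Big),
$$
which has size $|a-1|\asymp\delta/\ell$ when $|\sigma|\asymp1$. Up to sign, $\det\partial_z(g,g_x,g_{xx})$ is $\delta^{-1}$ times this expression. Its size is thus $1/\ell\gg1/\log(\lambda\delta)$.

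Now apply Proposition \ref{L6}, with $\lambda\delta$ in place of $\lambda$, a smooth cutoff in $z$, and
$$
F(x,\cdot)=F_2(x+j\delta+\delta\,\cdot),\qquad d\mu=F_1(x)\,dx,\qquad m=(\lambda\delta)^{-1}.
$$
For each $j$ it gives $\int|C'|^6\,dz\ll X^\eps(\lambda\delta)^{-2}$ on the region in question. Multiplying by the Jacobian $\delta^2$ and summing over $j$ proves \eqref{corrint}.
\end{proof}

We combine the last two lemmas as follows. By Lemma \ref{expsum}, a single value of $v$ can make $T_\Lambda$ large for only a few exponents. If many exponents were bad, their pairs would then give many different points at which $C$ is large, contrary to Lemma \ref{corr}.

\begin{lemma}\label{primecase}
Let $I\subset(0,41/40)$. There is $\kappa_0=\kappa_0(I)>0$ such that, for $X^{1/10}\leq\lambda\leq X^{1+\kappa_0}$,
$$
\int_0^1\sup_{0\leq v\leq1}|T_\Lambda(v,s)|\,ds\ll X^{-\eta}.
$$
\end{lemma}

\begin{proof}
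Choose $\kappa_0<1$ so small that $X^{1+\kappa_0}\leq K^{41/40-\kappa_0}$ for every $c_0\in I$. Put
$$
H=1+\lambda/K,\qquad\Theta=K^{-3/20}+\lambda^{-1/2}.
$$
If $\lambda\leq K$ then $H\leq2$. If $\lambda>K$ then $\Theta^{1/6}\ll K^{-1/40}$. In either case,
\begin{equation}\label{gain}
H\Theta^{1/6}\ll X^{-\eta}.
\end{equation}

Let $\cJ$ be an interval of numbers $\asymp K$ containing every $n$ that contributes to $T_\Lambda$, and let $S(t)=K^{-1}\sum_{n\in\cJ}\Lambda(n)e(t\psi(n))$. We have
\begin{equation}\label{Sbounds}
\sup_{|t|\asymp\lambda}|S(t)|^2\ll X^\eps\Theta,\qquad\int_{|t|\asymp\lambda}|S(t)|^2\,dt\ll X^\eps H.
\end{equation}
The first bound is Lemma \ref{expsum} with $t\ell$ in place of $t$. The second is the mean value theorem for exponential polynomials, since the numbers $\psi(n)$ are spaced by $\gg1/K$.

Write $F$ as in \eqref{Frep} and integrate by parts, using $U'\asymp1$. This shows that, for $v\ll1$, the function $G_v$ differs by $O(\lambda^{-90})$ in $L^2\cap L^\infty$ from a function $G_v^*$ with Fourier support in $|t|\asymp\lambda$. By \eqref{coords},
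\begin{equation}\label{Mellin}
T_\Lambda(v,s)=\int\widehat{G_v^*}(t)S(t)e(ts)\,dt+O(\lambda^{-90}).
\end{equation}
Plancherel and \eqref{Sbounds} give $\int_0^1|T_\Lambda(v,s)|^2\,ds\ll X^\eps\Theta$, and the same holds for $\lambda^{-1}\partial_vT_\Lambda$. By Lemma \ref{Sob}, for any interval $J\subset[-1,2]$ of length $1/\lambda$,
\begin{equation}\label{onev}
\int_0^1\sup_{v\in J}|T_\Lambda(v,s)|^2\,ds\ll X^\eps\Theta.
\end{equation}

Let $0<\beta<1$, and let $E$ be the set of $s\in[0,1]$ with $\sup_{0\leq v\leq1}|T_\Lambda(v,s)|>\beta$. By continuity, there are measurable functions $v(s)\in[0,1]$ and $\theta(s)$ on $E$ with $|\theta(s)|=1$ and $\theta(s)T_\Lambda(v(s),s)>\beta$. Integrate this inequality over $E$, and use \eqref{Mellin}, Cauchy--Schwarz and \eqref{Sbounds}. We find that
\begin{align}
\beta^2|E|^2&\ll X^\eps H\bigg(\int_\R\Big|\int_E\theta(s)G_{v(s)}(\omega+s)\,ds\Big|^2d\omega+\lambda^{-90}\bigg)\notag\\
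&\leq X^\eps H\Big(\int|C|\,d\mu+\lambda^{-90}\Big),\label{pairs}
\end{align}
where $\mu$ is now the image of Lebesgue measure on $E\times E$ under the map $(s,s')\mapsto(v(s),v(s'),s'-s)$.

By \eqref{onev}, the set of $s\in E$ with $v(s)\in J$ has measure $O(X^\eps\Theta\beta^{-2})$. Hence every cube $\cR$ of the grid in Lemma \ref{corr} satisfies
$$
\mu(\cR)\ll X^\eps\Theta\beta^{-2}\lambda^{-1}.
$$
Also $\mu(\{|\tau|\leq\delta\})\leq2\delta$. For $\lambda^{-1/2}\leq\delta\leq1$, H\"older's inequality and Lemma \ref{corr} therefore give
$$
\int_{\delta/2\leq|\tau|\leq\delta}|C|\,d\mu\ll\delta^{5/6}\big(X^\eps\Theta\beta^{-2}\delta^{-1}\big)^{1/6}.
$$
The region $|\tau|\leq\lambda^{-1/2}$ contributes $O(\lambda^{-1/2})=O(\Theta)$. Summing over dyadic $\delta$ in \eqref{pairs}, we conclude that
$$
|E|^2\ll X^\eps H\Theta^{1/6}\beta^{-7/3}.
$$
The integral in the lemma is $O(\beta+|E|)$. In view of \eqref{gain}, it suffices to take $\beta$ to be a small negative power of $X$.
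\end{proof}

\subsection{Summation over frequencies}

\begin{proof}[Proof of Theorems \ref{maxint} and \ref{maxprime}]
Let $b=1$ and $I\subset(1,2)$, or let $b=\Lambda$ and $I\subset(0,41/40)$. Cover $I$ by $O(\ell)$ intervals $[c_0,c_0e^{1/\ell}]$, on each of which $dc\asymp ds/\ell$. We apply Lemma \ref{intcase} or Lemma \ref{primecase} to translates of $F$. This gives $\kappa_0,\eta_0>0$, depending only on $I$, such that
\begin{equation}\label{onescale}
\int_IX^{-\gamma}\sup_{|v|\leq D}\Big|\sum_nb(n)W\Big(\frac{n^c}X\Big)F\Big(v-\frac{n^c}X\Big)\Big|\,dc\ll DX^{-\eta_0}
\end{equation}
whenever $D\geq1$, $F\in\cF(\lambda)$ and $X^{1/10}\leq\lambda\leq X^{1+\kappa_0}$.

Let $\kappa>0$ be small in terms of $\kappa_0$ and $\eta_0$. For a bounded function $G$ on $\R$, put
$$
\mathcal N(G)=\int_IX^{-\gamma}\max_{|N|\leq X}\Big|\sum_{n\geq1}b(n)V\Big(\frac{n^c}X\Big)G(N-n^c)\Big|\,dc.
$$
We claim that
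\begin{equation}\label{band}
\mathcal N(G)\ll X^{-\kappa/2}\qquad\text{if }G\in\cF(L)\text{ and }X^{-4/5}\leq L\leq2X^\kappa.
\end{equation}
Indeed, $V(u/X)=V(u/Y_0)+\sum_YW(u/Y)$, where $Y=X,X/2,\dots,2Y_0$ and $Y_0\asymp X^{1-\kappa}$. The first term contributes $O(X^{-\kappa/2})$, because $\gamma>1/2$. To each other term we apply \eqref{onescale}, with $Y$ in place of $X$, and with $F(v)=G(Yv)$, $\lambda=LY$ and $D=X/Y$. These terms contribute $O(X^\kappa Y_0^{-\eta_0})$ in total, which proves \eqref{band}.

Let $L$ run through the numbers $2^jX^{-4/5}$, $j\geq1$, ending with $L_1\in[X^\kappa,2X^\kappa)$. Then
$$
f^\flat-f^\sharp=\sum_L(P_L-P_{L/2})f^\flat+(f^\flat-P_{L_1}f^\flat).
$$
Each term of the sum is $O(1)$ times a member of $\cF(L)$, so \eqref{band} applies to it. Since $f^\flat$ is constant between consecutive integers, the last term is $O((1+L_1\|u\|)^{-2})$ at the point $u$. The function
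$$
k(x)=\frac{\sin^2\pi x}{x^2}+\frac{\cos^2\pi x}{(x+1/2)^2}\gg(1+|x|)^{-2}
$$
has a bounded Fourier transform supported in $[-1,1]$. By Poisson summation,
$$
|f^\flat-P_{L_1}f^\flat|(u)\ll\sum_{j\in\Z}k(L_1(u-j))=\frac1{L_1}\sum_{|h|\leq L_1}\widehat k(h/L_1)e(hu).
$$
We may insert this majorant into $\mathcal N$, because $b\geq0$. The term $h=0$ contributes $O(X^{-\kappa})$. The other terms are covered by \eqref{band}, since $e(h\,\cdot)\in\cF(|h|)$. Altogether,
\begin{equation}\label{allfreq}
\mathcal N(f^\flat-f^\sharp)\ll X^{-\kappa/2}\log X.
\end{equation}
For $b=\Lambda$, this is Theorem \ref{maxprime}.

Now let $b=1$. As $(f^\sharp)'\ll X^{-4/5}$, the function $t\mapsto V(t^c/X)f^\sharp(N-t^c)$ has total variation $O(X^{1/5})$. So its sum over $t\in\N$ differs from its integral over $t>0$ by $O(X^{1/5})$. Next let $k_0(u)=\gamma u^{\gamma-1}V(u/X)\1_{u>0}$. This function is non-increasing for $u>0$, and hence $\|k_0-k_0(\cdot-y)\|_1\leq2|y|^\gamma$. Therefore
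$$
\Big|\int_0^\infty V\Big(\frac{t^c}X\Big)(f^\flat-f^\sharp)(N-t^c)\,dt\Big|\leq\|k_0-P_{X^{-4/5}}k_0\|_1\ll X^{4\gamma/5}.
$$
These two estimates and \eqref{allfreq} give Theorem \ref{maxint}.
\end{proof}

\section{Mean square estimate}\label{ms}

In this section we prove Proposition \ref{meansquare}. Thus $I\subset(1,2)$ and $X$ is a power of $2$. We need the following consequence of a theorem of Robert and Sargos.

\begin{lemma}\label{RS}
Fix $c\in(1,2)$, and let $r(d)$ be the number of pairs $x,x'\in\N^c\cap[X]$ with $x'-x=d$. Then $\sum_dr(d)^2\ll_{c,\eps}X^{4\gamma-1+\eps}$.
\end{lemma}

\begin{proof}
By \cite[Theorem 2]{RS}, the inequality $|n_1^c+n_2^c-n_3^c-n_4^c|\leq\delta M^c$ has $O(M^{2+\eps}+\delta M^{4+\eps})$ solutions with $M<n_i\leq2M$. Taking $\delta=2M^{-c}$, we see that the fourth moment over $\T$ of $\sum_{M<n\leq2M}e(\theta\fl{n^c})$ is $O(M^{4-c+\eps})$. Now sum over dyadic $M\ll X^\gamma$, using the triangle inequality in $L^4(\T)$.
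\end{proof}

The average over $c_2$ is encoded in the real, even function
$$
B(d)=\int_IX^{1-2\gamma_2}\sum_x\Delta_2(x)\Delta_2(x+d)\,dc_2,
$$
which is supported in $[-X,X]$. Let $B_0(d)=B(d)\1_{d\neq0}$. The next lemma says that $B_0$ is almost bounded and has small Fourier coefficients.

\begin{lemma}\label{Blemma}
We have $B(0)\ll X^{1/2}$, $\|B_0\|_\infty\ll\log X$ and $\|\widehat B_0\|_\infty\ll X^{1-\eta}$.
\end{lemma}

\begin{proof}
Write $c=c_2$. The first bound follows from $\|\Delta_2\|_2^2\ll X^\gamma$. By \eqref{trivial} and \eqref{coefficient},
$$
\widehat B(\theta)=\int_IX^{1-2\gamma}|\widehat\Delta_2(\theta)|^2\,dc\ll X^{1-\eta},
$$
which gives the third.

For the second bound, let $d\geq1$ and expand the product using $|\Delta_2|\leq(\1_{\N^c}+\rho_c)\1_{[X]}$. Both $\1_{\N^c}$ and $\rho_c$ have sum $O(Y^\gamma)$ over any interval of length $Y\geq1$. Splitting the argument of $\rho_c$ into dyadic ranges, we see that each of the three sums containing a factor $\rho_c$ is $O(X^{2\gamma-1})$. These contribute $O(1)$ to $B(d)$.

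The remaining sum counts pairs $n<n'\ll X^\gamma$ with $|n'^c-n^c-d|<1$. For such a pair $n'^c-n^c\geq\max(1,d-1)$, and so
$$
\frac\partial{\partial c}(n'^c-n^c)\geq(n'^c-n^c)\log n'\gg d.
$$
Hence a given pair is counted only on an interval of $c$ of length $O(1/d)$. Now restrict $c$ to $[c_0,c_0+1/\log X]$. Since $n'^c-n^c\geq(n'-n)n'^{c_0-1}$, the number of pairs that can occur is
$$
\ll d\sum_{n'\ll X^{1/c_0}}n'^{1-c_0}\ll dX^{2/c_0-1}.
$$
So this range of $c$ contributes $O(1)$ to $B(d)$. As $O(\log X)$ such ranges cover $I$, the lemma follows.
\end{proof}

We now show that $B_0$ remains small as a quadratic form on the sparse set $\N^{c_1}$. Cauchy--Schwarz allows us to replace one sparse variable by a dense one, much as in the densification argument of Conlon, Fox and Zhao \cite{CFZ}.

\begin{lemma}\label{form}
For almost all $c_1\in I$,
$$
S:=\sum_{x,y}f_1(x)f_1(y)B_0(x-y)\ll X^{2\gamma_1-\eta}.
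$$
\end{lemma}

\begin{proof}
Write $c=c_1$, $K=X^\gamma$ and $\varphi=(f_1*B_0)^2$. With $h_d(k)=B_0(k)B_0(k+d)$, we have
$$
\varphi(y)=\sum_{x,d}f_1(x)f_1(x+d)h_d(x-y).
$$
By Cauchy--Schwarz and the definition of $\cM_c$,
\begin{equation}\label{CS}
\frac{S^2}K\ll\sum_{n\geq1}V\Big(\frac{n^c}X\Big)\varphi(\fl{n^c})\leq\sum_{y\geq0}\rho_c(y)\varphi(y)+\sum_{|d|\leq X}r(d)\cM_ch_d.
\end{equation}

Lemma \ref{Blemma} gives $\|\varphi\|_\infty\ll K^2\log^2X$ and
$$
\|\widehat B_0\|_4^4\leq\|\widehat B_0\|_\infty^2\|B_0\|_2^2\ll X^{3-\eta}.
$$
Also $\|\widehat f_1\|_4^4\leq\sum_dr(d)^2$. By Lemma \ref{RS}, for some $\eta_1=\eta_1(I)>0$,
$$
\|\varphi\|_1\leq\|\widehat f_1\|_4^2\|\widehat B_0\|_4^2\ll K^2X^{1-\eta_1}.
$$
By \eqref{split} with $Y=X^{1-\eta_1}$, the first sum on the right of \eqref{CS} is $O(K^3X^{-\eta})$.

The functions $h_d$ are $O(\log^2X)$ and do not depend on $c$. Theorem \ref{maxint} and the trivial bound $\cM_ch_d\ll K\log^2X$ therefore give
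$$
\int_I\frac1X\sum_{|d|\leq X}\big(X^{-\gamma}\cM_ch_d\big)^2\,dc\ll X^{-\eta}.
$$
By Borel--Cantelli, $\sum_d(\cM_ch_d)^2\ll K^2X^{1-\eta}$ for almost all $c$. For these $c$, Cauchy--Schwarz and Lemma \ref{RS} show that the second sum is also $O(K^3X^{-\eta})$. Hence $S^2\ll K^4X^{-\eta}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{meansquare}]
We have $f_1*f_2-\nu_1*\nu_2=f_1*\Delta_2+\Delta_1*\nu_2$. For almost all $c_1$, Lemmas \ref{Blemma} and \ref{form} give
$$
\int_IX^{1-2\gamma_2}\|f_1*\Delta_2\|_2^2\,dc_2=S+B(0)\|f_1\|_2^2\ll X^{2\gamma_1-\eta}+X^{1/2+\gamma_1}\ll X^{2\gamma_1-\eta},
$$
since $\gamma_1-1/2\gg1$ on $I$. For every $c_2$, Parseval's identity, \eqref{trivial} and \eqref{coefficient} give
$$
\int_IX^{-2\gamma_1}\|\Delta_1*\nu_2\|_2^2\,dc_1\ll X^{2\gamma_2-1-\eta}.
$$
Apply Borel--Cantelli in $c_2$ to the first estimate, and in $c_1$ to the second. The proposition then follows from Fubini's theorem.
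\end{proof}

\begin{thebibliography}{99}
\bibitem{Ba} A. Balog, \emph{On a variant of the Piatetski-Shapiro prime number problem}, Publ. Math. Orsay 89-01 (1989), 3--11.
\bibitem{BF} A. Balog and J. Friedlander, \emph{A hybrid of theorems of Vinogradov and Piatetski-Shapiro}, Pacific J. Math. 156 (1992), 45--62.
\bibitem{BHS} D. Beltran, J. Hickman and C. D. Sogge, \emph{Variable coefficient Wolff-type inequalities and sharp local smoothing estimates for wave equations on manifolds}, Anal. PDE 13 (2020), 403--433.
\bibitem{Bo} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. 47 (1986), 69--85.
\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015), 351--389.
\bibitem{CFZ} D. Conlon, J. Fox and Y. Zhao, \emph{A relative Szemer\'edi theorem}, Geom. Funct. Anal. 25 (2015), 733--762.
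\bibitem{ER} G. Elekes and L. R\'onyai, \emph{A combinatorial problem on polynomials and rational functions}, J. Combin. Theory Ser. A 89 (2000), 1--20.
\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's method of exponential sums}, Cambridge University Press, 1991.
\bibitem{GGL1} L. Guo, V. Z. Guo and L. Lu, \emph{The Piatetski-Shapiro prime number theorem}, arXiv:2505.10391.
\bibitem{GGL2} L. Guo, V. Z. Guo and L. Lu, \emph{Additive problems on $\fl{p^c}$}, arXiv:2505.19833.
\bibitem{In} A. E. Ingham, \emph{On the difference between consecutive primes}, Quart. J. Math. 8 (1937), 255--266.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, American Mathematical Society, 2004.
\bibitem{Ku} A. V. Kumchev, \emph{A binary additive equation involving fractional powers}, arXiv:math/0605162.
\bibitem{LW} D. Leitmann and D. Wolke, \emph{Primzahlen der Gestalt $[f(n)]$}, Math. Z. 145 (1975), 81--92.
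\bibitem{LGG} L. Lu, L. Guo and V. Z. Guo, \emph{Improvements on exponential sums related to Piatetski-Shapiro primes}, arXiv:2504.11464.
\bibitem{PT} Zh. Petrov and D. Tolev, \emph{On an equation involving fractional powers with one prime and one almost prime variables}, arXiv:1604.03885.
\bibitem{PS} I. I. Piatetski-Shapiro, \emph{On the distribution of prime numbers in sequences of the form $[f(n)]$}, Mat. Sb. 33 (1953), 559--566.
\bibitem{PrS} M. Pramanik and A. Seeger, \emph{$L^p$ regularity of averages over curves and bounds for associated maximal operators}, Amer. J. Math. 129 (2007), 61--103.
\bibitem{RW} J. Rivat and J. Wu, \emph{Prime numbers of the form $[n^c]$}, Glasg. Math. J. 43 (2001), 237--254.
\bibitem{RS} O. Robert and P. Sargos, \emph{Three-dimensional exponential sums with monomials}, J. Reine Angew. Math. 591 (2006), 1--20.
\bibitem{SDP} Y.-C. Sun, S.-S. Du and H. Pan, \emph{Vinogradov's theorem with Piatetski-Shapiro primes}, arXiv:1912.12572.
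\bibitem{Wi} E. Wirsing, \emph{Thin subbases}, Analysis 6 (1986), 285--308.
\bibitem{Wo} T. Wolff, \emph{Local smoothing type estimates on $L^p$ for large $p$}, Geom. Funct. Anal. 10 (2000), 1237--1288.
\end{thebibliography}

\end{document}
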